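\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Previous Work}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\title{An explicit description of L-space knots of tunnel number one, and property (D)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nie described the $(1,1)$ L-space knots by a geodesic on a Heegaard torus, and showed that the nontrivial positive ones in $S^3$ have property (D), an obstruction to left-orderability. We prove property (D) for every nontrivial positive L-space knot of tunnel number one in $S^3$. The proof uses a description of these knots in closed form, in which the geodesic is replaced by a tree of straight lines. The description also shows that such a knot of genus $g$ bounds a disk with exactly $g$ clasps, so its unknotting number is $g$.
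\end{abstract}

\section{Introduction}

A rational homology sphere $Y$ is an L-space if $\dim\widehat{HF}(Y)=|H_1(Y)|$. L-spaces carry no co-orientable taut foliations \cite{OS04,Bow,KR}, and their fundamental groups are conjectured not to be left-orderable \cite{BGW}. A knot in $S^3$ is a positive L-space knot if some positive surgery on it is an L-space.

Greene, Lewallen and Vafaee \cite{GLV} determined which $(1,1)$-diagrams represent L-space knots. Nie used their criterion to prove the following result. Property (D) is recalled in Definition \ref{def-D}.

\begin{theorem*}\cite{Nie21}
The $(1,1)$ L-space knots are the knots formed by a geodesic on a Heegaard torus and one arc in a meridional disk of each solid torus. The nontrivial positive ones in $S^3$ are closures of positive braids and have property (D).
\end{theorem*}

Later work on $(1,1)$-knots includes \cite{Lyu,LN}. Here we consider all knots of tunnel number one in $S^3$. This class contains the $(1,1)$-knots, and also the Berge knots, whose genus one bridge numbers are unbounded \cite{BTZ}. Our main result is Theorem \ref{main-D}. We begin with the description on which it rests.

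A $\theta$-curve is an embedded graph with two vertices and three edges joining them. It contains three knots. Let $A$ and $B$ be two of them, oriented to agree along their common edge, and let $l\in\Z$. Separate this edge into two parallel strands, twisted so that $A\cup B$ becomes a link with linking number $l$. Inserting one more positive crossing between the strands gives a knot $A+_lB$. Together with the short arc joining the strands at this crossing, it forms a new $\theta$-curve, which contains $A$, $B$ and $A+_lB$.

Call two primitive vectors in $\Z_{\ge0}^2$ neighbors if they generate $\Z^2$. Each primitive $\alpha\neq(1,0),(0,1)$ is the sum of a unique pair of neighbors $\alpha',\alpha''$, its parents. The neighbors of $\alpha$ are $\alpha'+j\alpha$ and $\alpha''+j\alpha$ for $j\ge0$.

\begin{definition}
A function $l$ from unordered pairs of neighbors to positive integers is \emph{balanced} if for every $\alpha$ there are real numbers $y',y''$ such that, with $x=y'+y''$,
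$$l(\alpha,\alpha'+j\alpha)=\lfloor y'+jx\rfloor,\qquad l(\alpha,\alpha''+j\alpha)=\lfloor y''+jx\rfloor\qquad(j\ge0).$$
If $\alpha$ is one of $(1,0)$ and $(0,1)$, then $\alpha'$ denotes the other one, and the second equation is replaced by $y''\ge-1$.
\end{definition}

Given $l$, let $K_{(1,0)}$ and $K_{(0,1)}$ be two of the knots in a planar $\theta$-curve. For neighbors $\alpha,\beta$ put
$$K_{\alpha+\beta}=K_\alpha+_{l(\alpha,\beta)}K_\beta,$$
using the $\theta$-curve in which the later of $K_\alpha,K_\beta$ was created.

\begin{theorem}\label{main-description}
A knot in $S^3$ is a nontrivial positive L-space knot of tunnel number one if and only if it is $K_\alpha$ for some balanced function and some $\alpha\ne(1,0),(0,1)$.
\end{theorem}

The knot Floer complexes of these knots are given by formula (\ref{closed}). For $\alpha=(k,1)$ only one line $y'+jx$ is involved, and one obtains the $(1,1)$-knots.

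We make no claim of braid positivity. For instance, $l(\alpha,\beta)=\alpha_1\beta_2+\alpha_2\beta_1$ is balanced, and the resulting $K_{(3,2)}$ has the Alexander polynomial of the census knot $o9\_30634$, which is not braid positive \cite{BK}. We expect that the two knots coincide. We use clasp disks in place of positive braids. A clasp disk is an immersed spanning disk whose singularities are disjoint clasps. A clasp is positive if the knot crosses the disk positively at its two ends.

\begin{theorem}\label{clasp}
A positive L-space knot $K\subset S^3$ of tunnel number one bounds a clasp disk with exactly $g(K)$ clasps, all positive. Hence its unknotting number and its clasp number are both $g(K)$.
\end{theorem}

The next definition comes from \cite{Nie20}. Closely related conditions are studied in \cite{CLS}.

\begin{definition}\label{def-D}
Let $K\subset S^3$ be a nontrivial knot with group $G$, meridian $\mu$ and longitude $\lambda$. It has \emph{property (D)} when both of the following hold.
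\begin{enumerate}
\item In every orientation-preserving action of $G$ on $\R$, a point fixed by $\mu$ and $\lambda$ is fixed by $G$.
\item The smallest submonoid of $G$ which contains $\mu^{-1}$ and $\mu^{2g(K)-1}\lambda$, and is closed under conjugation and taking roots, contains $\mu$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main-D}
Every nontrivial positive L-space knot of tunnel number one in $S^3$ has property (D). The second condition holds even without taking roots.
\end{theorem}

By \cite[Theorem 4.1]{Nie20}, the L-space surgeries on these knots have non-left-orderable groups. This consequence is known from Li's theorem on manifolds of Heegaard genus two \cite{Li}. Theorem \ref{main-D} is stronger, since it constrains all actions of the knot group, including those which factor through no surgery. We do not treat knots in lens spaces, and we do not settle property (D) for L-space knots of higher tunnel number.

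Our main tools are the cabling sequences of Cho and McCullough \cite{CM} and the tangle invariants of Zibrowius \cite{Z1,Z2}. The latter were applied to L-space knots in \cite{LMZ}, and our exclusion of non-integral slopes follows an idea from that paper. Singular disks with intersections of one sign were used to find generalized torsion in \cite{IMT}. The foliation in Lemma \ref{foliation} is built from ordered simplices as in \cite{Cal00,Dun}, and is close in spirit to the work of S.~Rasmussen and Li described in \cite{Li}.

\section{Description of L-space knots of tunnel number one}

In this section we prove Theorem \ref{main-description}. We work over $\F=\Z/2$ and count the unknot as a positive L-space knot. We write $g_K$ for the genus, $\Delta_K$ for the symmetrized Alexander polynomial, and $\rk K=\dim\widehat{HFK}(K)$.

For a monomial ideal $I$, let $\chi(I)$ be the sum of its monomials, multiplied by $1-U$ for each variable $U$. Suppose that $I\subseteq\F[U,V]$ has finite colength. Then $\chi(I)$ has a term $U^aV^b$ for each minimal generator $U^aV^b$, and a term $-U^{a+1}V^{b+1}$ for each maximal monomial $U^aV^b$ outside $I$. These terms lie on distinct diagonals $a-b=\mathrm{const}$, and $\chi(I)(t,t^{-1})$ determines $I$. For a real sequence $\Sigma=\{\sigma_0<\sigma_1<\cdots\}$ tending to infinity, put
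$$I(\Sigma,E)=\left(U^aV^b:\sigma_a+\sigma_b>E\right).$$

By the large surgery formula, $K$ is a positive L-space knot if and only if its Floer complex over $\F[U,V]$ has torsion-free homology. In that case the reduced complex is a staircase \cite{OS05}. It is the minimal free resolution of $I_K=I(S_K,2g_K-1)$, where $S_K=\{s_0<s_1<\cdots\}$ is defined by
$$\Delta_K(t)/(1-t)=\sum_{s\in S_K}t^{s-g_K}.$$
We have $s_0=0$, and for every integer $s$ exactly one of $s$ and $2g_K-1-s$ lies in $S_K$. The least $b$ with $U^aV^b\in I_K$ is $\varphi_K(a)=g_K+a-s_a$.

\subsection{The first step}

We first compare the three knots in a $\theta$-curve $\Theta$. Take a genus $n$ Heegaard diagram of $S^3$ with $n$ curves of each kind and three basepoints. It represents the $\theta$-curve obtained by joining the basepoints by an unknotted tripod in each handlebody, away from the meridional disks. Recording the multiplicities at the basepoints gives a Floer complex $CF(\Theta)$ over $\F[u,v,w]$, with one variable for each edge. We name the three knots so that
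$$A\text{ has variables }u,v,\qquad B\text{ has variables }u,w,\qquad C\text{ has variables }v,w.$$
Setting $w=1$ gives the Floer complex of $A$, and similarly for $B$ and $C$. Setting all variables to zero computes the sutured Floer homology \cite{Juh} of the exterior of $\Theta$, with one meridional suture for each edge. Its dimension $\rk\Theta$ depends only on $\Theta$. We always use a reduced model of $CF(\Theta)$, which has $\rk\Theta$ generators.

The basepoints give three absolute Maslov gradings with a common parity $h\in\{0,1\}$. If they take the values $h-2a$, $h-2b$, $h-2c$ on a generator, we call $(a,b,c)$ its degree. Put $\chi(\Theta)=\sum(-1)^hu^av^bw^c$, summed over the generators, and define $\chi(K)$ for a knot in the same way.

When $u=v=0$, the complex splits over $\F[w]$ into pairs $\x\mapsto w^j\y$ and single generators. The latter form a basis of $\widehat{HFK}(A)$. A pair contributes $0$ to $\chi(\Theta)(u,v,1)$ if $\x$ is odd, and $(1-uv)$ times a monomial if $\x$ is even. Hence
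\begin{equation}\label{bad}
\chi(\Theta)(u,v,1)=\chi(A)+(1-uv)\Pi,
\end{equation}
where $\Pi$ has nonnegative coefficients. We call a knot $K\subset\Theta$ \emph{leading} if $\rk K=\rk\Theta$. Thus $A$ is leading exactly when there are no such pairs.

\begin{lemma}\label{ideal}
\begin{enumerate}[label=(\alph*)]
\item If a leading knot of $\Theta$ is a positive L-space knot, then so are all three knots, and $CF(\Theta)$ is the minimal free resolution of $I_A\cap I_B\cap I_C\subseteq\F[u,v,w]$.
\item Suppose that $C$ is leading and $A$ is a positive L-space knot. Then $C$ is a positive L-space knot if and only if $\Pi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Setting the variable missing from the leading knot equal to $1$ gives a reduced complex, which is therefore isomorphic to a staircase. The entries of the differential are monomials, so the differential of $CF(\Theta)$ vanishes on even generators. After any two variables are inverted, the homology is that of $S^3$, which is free of rank one and even. So $CF(\Theta)$ resolves a module $M$ of projective dimension at most one.

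The associated primes of $M$ are homogeneous and have height at most one. The same localizations then show that $M$ is torsion-free. Hence all three knots are positive L-space knots. Since $M$ has depth at least two, it is the intersection of $M[u^{-1}]$, $M[v^{-1}]$ and $M[w^{-1}]$, which is the stated ideal.

(b) The argument for (\ref{bad}) gives $\chi(K)(U,1)=1+(1-U)\Pi_K$ for any knot $K$. Here $\Pi_K$ has nonnegative coefficients, and it vanishes if and only if the complex with $U=0$ has no odd homology. This holds for a staircase. Conversely, if it holds, then $U$ is injective on the even homology of the full complex and surjective on the odd homology. So the odd homology vanishes, and the even homology embeds in $\F[U^{\pm1},V]$. Thus $\Pi_K=0$ characterizes positive L-space knots.

Since $C$ is leading, $\chi(\Theta)(1,v,w)=\chi(C)$. Setting $u=1$ in (\ref{bad}) gives $\Pi_C(v)=\Pi_A(v)+\Pi(1,v)$.
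\end{proof}

\subsection{The second step}

Next we show that each move on a $\theta$-curve creates a leading knot. Remove a ball around the edge $A\cap B$. This leaves a tangle $T$, with one strand from $A$ and one from $B$. Choose slope coordinates on its four-punctured boundary sphere so that $\infty$ is the meridian of the removed edge, and the slopes with even numerator separate the ends of one strand from those of the other.

For a slope $r$ with odd numerator, refill the ball with the unknotted H-shaped graph whose middle edge has meridian $r$. We get a $\theta$-curve $\Theta_r$ with the same exterior as $\Theta=\Theta_\infty$. It contains $A$, $B$ and a third knot $C_r$. The knots $C_r$ for odd integers $r$ are exactly the knots $A+_lB$.

We use the following results from \cite{Z1,Z2}. Choose a circle through the punctures $P_1,\dots,P_4$. It consists of arcs $e_i=P_iP_{i+1}$, and it cuts the sphere into a front and a back.
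\begin{enumerate}[label=(Z\arabic*)]
\item There is a Heegaard diagram of $T$ with this circle as an $\alpha$-curve, and with basepoints $p_i,q_i$ on its two sides at $P_i$. Counting disks gives a curved complex $CFT^-(T)$, each of whose generators lies on one arc. Its arrows are labelled by monomials. The variable $p_i$ leads from $e_{i-1}$ to $e_i$, the variable $q_i$ leads back, and the factors $p_iq_i$ may occur in any label. All terms of $\partial^2$ have degree four.
\item There is an immersed multicurve $HFT(T)$ with local systems, independent of the circle. In a suitable reduced model of $CFT^-(T)$, the generators are its intersections with the arcs, counted with multiplicity. The arrows labelled by $p$'s alone are the two arrows between the ends of each segment in the front. The same holds for $q$'s and the back.
\item Lift the components to the cover $\R^2-\Z^2$. Each one is either \emph{rational}, lifting to a straight line of rational slope, or \emph{special}. A special curve follows a line through lattice points, passing alternately $2m$ of them on one side and $2m$ on the other. Its core is the arc covered by this line. For each slope and each $m$, the two possible cores occur equally often.
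\item Twice $\rk C_r$ is the dimension of the Lagrangian Floer homology of $HFT(T)$ with the rational curve of slope $r$.
\item Suppose that the strand of $A$ joins $P_1$ to $P_3$. Give $p_i$ and $q_i$ the weight $\omega_i$, where
$$(\omega_1,\omega_2,\omega_3,\omega_4)=(\tfrac12+\xi,\ \tfrac12+\eta,\ \tfrac12-\xi,\ \tfrac12-\eta).$$
The $\delta$-grading and the two Alexander gradings combine into a relative grading $\gr$, affine in $\xi$ and $\eta$. For a domain from $\x$ to $\y$, the difference $\gr\x-\gr\y$ is its Maslov index minus the total weight it covers.
\end{enumerate}
So crossing the front from $e_i$ to $e_j$ changes $\gr$ by $\omega_{i+1}+\dots+\omega_j-1$, and crossing the back changes it by the opposite amount. A loop around $P_i$ changes the linear part of $\gr$ by $\pm(2\omega_i-1)$, according to its direction. The total change along a component is zero, so the slope of a rational component has even numerator.

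Suppose that $e_i$ has a slope $r$ with odd numerator. Attach a tube to the Heegaard surface joining the ends of $e_i$, close up $e_i$ through the tube, and discard the other three arcs. Put basepoints on the tube and at the two remaining punctures. This is a diagram of $\Theta_r$, with $u$ on the tube. Its generators are those on $e_i$, and its domains avoiding the tube are the old domains avoiding the ends of $e_i$. So the complex $CF(\Theta_r)$ with $u=0$ is the part of $CFT^-(T)$ on $e_i$ whose labels involve only the two remaining punctures.

Any two generators are joined by a domain avoiding the tube. In the setting of (Z5) we therefore have, up to a constant on each arc,
\begin{equation}\label{gradings}
\gr=h-b-c+\begin{cases}
-2\xi(a-b)-2\eta(a-c)&\text{on }e_1,\\
+2\xi(a-b)-2\eta(a-c)&\text{on }e_2,\\
+2\xi(a-b)+2\eta(a-c)&\text{on }e_3.
\end{cases}
\end{equation}
Moreover, $\rk\Theta_r$ counts all intersections of $HFT(T)$ with an arc of slope $r$. By (Z3) and (Z4), $\rk C_r$ counts those on components of slope different from $r$.

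\begin{lemma}\label{curves}
If $A$ is leading in $\Theta$, then every component of $HFT(T)$ is special of slope $\infty$ or rational of even integer slope. Consequently $C_r$ is leading in $\Theta_r$ for $r\ne\infty$.
\end{lemma}

\begin{proof}
Let $e_1$ and $e_3$ have slope $\infty$, and let them lift to the even and the odd vertical lattice lines. Suppose that some component is special of finite slope, or rational of non-integral slope. Call this slope $\sigma$. Record the integer parts of the heights at which a lift crosses the even lines.

Some consecutive difference is odd. If $2\sigma\notin\Z$, both integers adjacent to $2\sigma$ occur as differences. If $2\sigma$ is odd, then $2\sigma$ itself occurs. If $\sigma\in\Z$, an odd difference occurs where the special curve changes sides.

The corresponding piece of the curve joins two unit intervals which are symmetric about a puncture on the odd line between them, and it crosses that line next to this puncture. By (Z3), the preimage of the multicurve is invariant under $\Z^2$. So we may assume that the puncture belongs to the strand of $B$. After twisting the circle about the slope $\infty$, the puncture is $P_3$, and the piece passes through consecutive generators
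$$\x\in e_1,\quad\y\in e_2,\quad\y'\in e_3,\quad\x'\in e_1.$$

Suppose that the piece starts in the front. Then $\x'\to\y'\to\y$ contributes $p_2p_3q_3$ to $\partial^2$. No arrow labelled $p_2$ leaves $\x'$. So this term can only be cancelled by an arrow labelled $p_3q_3=w$ leaving $\x'$, followed by an arrow labelled $p_2$. If the piece starts in the back, the same argument applies with all arrows reversed. In both cases the reduced complex $CF(\Theta)$ has an arrow labelled $w$, so $A$ is not leading.
\end{proof}

\subsection{The third step}

We now decide which $C_r$ are L-space knots. For positive L-space knots $A$ and $C$, put
$$W(A,C)=\left\{l\in\Z: I_C=I(S_A,\,2g_A-l-\tfrac32)\right\}.$$

\begin{lemma}\label{move}
Suppose that $A$ is a leading positive L-space knot in $\Theta$, and that
\begin{equation}\label{star}
U^{g_B}V^{g_C}\notin I_A.
\end{equation}
For $r\neq\infty$, the knot $C_r$ is a positive L-space knot if and only if $r$ is the odd integer corresponding to $A+_lB$ for some $l\in W(A,C)$. With $Z(t)=\chi(\Theta)(t^2,t^{-1},t^{-1})$, we have
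\begin{equation}\label{skein}
(1+t)\Delta_{A+_lB}(t)=t^{-l}Z(t)+t^{l+1}Z(t^{-1})\qquad(l\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The generators of $CF(\Theta)$.} Their $(u,v)$-degrees are distinct, so they correspond to the terms of $\chi(\Theta)$. By Lemma \ref{ideal},
$$\chi(\Theta)=(1-u)\sum_{a\ge0}u^a\chi(I_a),\qquad I_a=I_C\cap\left(v^{\varphi_A(a)}w^{\varphi_B(a)}\right).$$
For $a\le g_B$, condition (\ref{star}) gives $\varphi_A(a)>g_C$, so $I_a$ is principal. For $a\ge g_B$ we have $\varphi_B(a)=0$. This yields two facts.
\begin{enumerate}[label=(\roman*)]
\item Each term of $\chi(I_C)$ is the $(v,w)$-degree of exactly one generator. For a minimal generator $v^bw^c$ of $I_C$, it is even of degree $(\varphi_A(b),b,c)$. For a maximal monomial $v^bw^c\notin I_C$, it is odd of degree $(\varphi_A(b),b+1,c+1)$.
\item If $v^bw^c$ is a minimal generator of $I_C$, no odd generator has a degree $(a,b+1,c+1)$.
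\end{enumerate}
For (ii), note that $v^{b+1}w^{c+1}$ does not occur in $\chi(I_a)$ for $a\ge g_B$, so such a generator has $a\le g_B$. It gives a negative term of $\chi(I_A)$, so $u^av^b\in I_A$. Since $b\le g_C$, this contradicts (\ref{star}).

Let $e_1,e_3$ have slope $\infty$, let $e_2$ have odd integer slope $r$, and let the strand of $A$ join $P_1$ to $P_3$. The generators on $e_1$ and those on $e_3$ are then two sets of generators for $\Theta$. By Lemma \ref{curves}, each component meets $e_1\cup e_3$ twice, and its two halves cross $e_2$ and $e_4$ alternately. Following both halves and using (Z5) gives the list below. We identify generators with their gradings, and order the generators $\y_0,\y_1,\dots$ on $e_2$ by taking them alternately from the two halves.
\begin{itemize}
\item A rational curve has $\x\in e_1$ and $\bar\x=\x+\nu(\xi+\eta)\in e_3$, with $\nu$ odd, and $|\nu|$ generators on $e_2$. If $\nu>0$, then $\y_0=\x-\frac12+\eta$, and the successive differences are $2\xi,2\eta,2\xi,\dots$. If $\nu<0$, then $\y_0=\x+\frac12-\eta$, and they are $-2\xi,-2\eta,\dots$.
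\item A special curve with core $e_1$ has $\x$ and $\x'=\x-1+2m(\xi+\eta)$ on $e_1$, and $2m$ generators on $e_2$. Here $\y_0=\x-\frac12+\eta$, with differences $2\xi,2\eta,\dots,2\xi$.
\item A special curve with core $e_3$ has $\x$ and $\x'=\x-1-2m(\xi+\eta)$ on $e_3$, and $2m$ generators on $e_2$. Here $\y_0=\x-\frac12-\xi$, with differences $-2\eta,-2\xi,\dots,-2\eta$.
\end{itemize}
On each arc $\sum(-1)^h=1$, and the special curves contribute zero to this sum. So at $\xi=\eta=\frac12$ we can normalize $\gr$ to have parity $h$ on $e_1$ and $e_2$, and parity $h+1$ on $e_3$.

\emph{Matching generators with curves.} Work on $e_1$ or on $e_3$. By (\ref{gradings}), there are two possibilities for a special curve. Either $\x$ is odd and $\x'$ has the same $(v,w)$-degree, or $\x$ is even and the $(v,w)$-degree of $\x'$ is larger by $(1,1)$. Therefore
$$\chi(I_C)=\chi(\Theta)(1,v,w)=R+(1-vw)Q,$$
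where $R$ is the contribution of the rational curves, and $Q$ has one monomial for each special curve of the second kind. There are $\rk C$ rational generators, and $\Delta_C$ has $\rk C$ terms. So each diagonal contains at most one rational generator.

Suppose that $Q$ has terms on some diagonal, the lowest being $v^bw^c$ and the highest $v^{b'}w^{c'}$. Both lie in $I_C$. Hence $v^{b'+1}w^{c'+1}$ does not occur in $\chi(I_C)$, and it must be cancelled by the rational generator. Then $v^bw^c$ occurs positively in $\chi(I_C)$, which contradicts (ii). Thus $\x$ is odd for every special curve, and the rational generators are those in (i). The generator of degree $(0,g_A,g_B)$ is not among them, so special curves exist.

\emph{Non-integral slopes.} An arc of non-integral slope $r\ne\infty$ crosses the core of some special curve. The curve passes this crossing $4m$ times, giving $4m$ generators of $\widehat{HFK}(C_r)$. Successive passages differ by a loop around one puncture, hence by $\pm1$ in Alexander grading. A closed walk of length $4m$ on $\Z$ repeats a value. So two generators have the same Alexander grading, and $C_r$ is not an L-space knot.

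\emph{The Alexander polynomial.} Return to an odd integer $r$. Putting $\eta=-\xi$ in (\ref{gradings}) shows that the values of $b-c$ at $\x$ and $\bar\x$ have a constant sum. The constant is zero by the symmetry of $\Delta_C$. So $\bar\x$ has the $(v,w)$-degree of $\x$ with its entries exchanged.

Now put $\eta=\xi$, and let $\mathcal A$ be the coefficient of $2\xi$ in $\gr$. On $e_2$ it is an Alexander grading for $C_r$. Write $z=2a-b-c$. Since $\nu$ is odd and $z(\x)+z(\bar\x)$ is even, we can normalize $\mathcal A=l'+\frac12-z$ on $e_1$ and $\mathcal A=z-l'-\frac12$ on $e_3$, for some $l'\in\Z$. Then
\begin{equation}\label{nu}
\nu=z(\x)+z(\bar\x)-2l'-1.
\end{equation}
For each curve in the list, $(t^{1/2}+t^{-1/2})\sum_{e_2}(-1)^ht^{\mathcal A}=\sum_{e_1\cup e_3}(-1)^ht^{\mathcal A}$. This proves (\ref{skein}) with $l'$ in place of $l$ on the right.

Raising $l$ by one changes every $\nu$ by $\pm2$, with a sign that does not depend on $T$. For the trivial tangle we have $|\nu|=|2l+1|$. At $l=1$ the ideal of $\Theta_r$ is $(v,w)$, and (\ref{gradings}) matches the list only for $\nu=-3$. So the sign is negative, and $l'-l$ is constant.

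We have $Z(1)=1$ and $Z'(1)=\Delta_A'(1)+\Delta_B'(1)=0$. Hence the second Conway coefficient of $A+_lB$ is $l'(l'+1)/2$ plus a constant. By the skein relation, it increases by the linking number $l$ from $A+_{l-1}B$ to $A+_lB$. Therefore $l'=l$.

\emph{The criterion.} Put $\eta=\frac12$. The generators on $e_2$ then split into a graded copy of the generators on $e_1$, and pairs of consecutive $\y_j$ whose gradings differ by $1$. Call such a pair bad if its upper member is even. By the list, special curves give no bad pairs. A rational curve gives none exactly when
\begin{equation}\label{sides}
\x\text{ is even and }\nu\le1,\qquad\text{or}\qquad\x\text{ is odd and }\nu\ge-1.
\end{equation}
Since $A$ is leading in $\Theta$ and $\chi(A)$ is symmetric in $u,v$, formula (\ref{gradings}) gives
$$\chi(\Theta_r)(u,v,1)=u^iv^j\chi(A)+(1-uv)\Pi',$$
where $\Pi'$ has one monomial for each bad pair. Compare this with (\ref{bad}) for $\Theta_r$. Setting $uv=1$ gives $i=j$, so
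$$\Pi-\Pi'=\frac{(uv)^i-1}{1-uv}\,\chi(A).$$
The knot $A$ is nontrivial by (\ref{star}). So the right side has coefficients of both signs unless $i=0$. Hence $\Pi=0$ if and only if $\Pi'=0$. By Lemma \ref{ideal}(b), the knot $C_r$ is a positive L-space knot if and only if (\ref{sides}) holds for all rational curves. By (i) and (\ref{nu}), this means
\begin{equation}\label{window}
\begin{aligned}
l&\ge\varphi_A(b)+\varphi_A(c)-b-c-1&&\text{for all minimal generators }v^bw^c\text{ of }I_C,\\
l&\le\varphi_A(b)+\varphi_A(c)-b-c-2&&\text{for all maximal }v^bw^c\notin I_C.
\end{aligned}
\end{equation}
Substituting $\varphi_A(b)=g_A+b-s_b$ turns this into $l\in W(A,C)$.
\end{proof}

Formula (\ref{skein}) is symmetric in $A$ and $B$. It also holds for the planar $\theta$-curve, where $Z=1$ and $A+_lB=T(2,2l+1)$.

\subsection{The last step}

It remains to solve the recursion. A \emph{path} is a finite sequence of pairs of neighbors, starting with $\{(1,0),(0,1)\}$, in which each pair arises from the previous one by replacing one member by the sum. A path with an integer label on each pair determines a sequence of $\theta$-curves. We call it balanced if its labels extend to a balanced function.

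The numbers $y',y''$ can be chosen one vector at a time, parents first. The only constraints at $\alpha'+\alpha''$ are the values of $\lfloor y'\rfloor$ and $\lfloor y''\rfloor$, which are fixed by the choices at $\alpha'$ and $\alpha''$. A path involves finitely many values. So after a small increase we may assume that $1,y',y''$ are linearly independent over $\mathbf Q$.

\begin{lemma}\label{lines}
Let $A=B+_lC$ be the last knot of a balanced path. Then $A$ is a leading positive L-space knot of genus $g_B+g_C+l$, and (\ref{star}) holds. The path extended by the pair belonging to $A$ and $B$, with label $l'$, is balanced if and only if $l'\in W(A,C)$. In that case $l'\ge l+2g_B$.
\end{lemma}

\begin{proof}
We use induction on the length of the path. Either member of the last pair may play the role of $B$. For length one, $A=T(2,2l+1)$. In general $A$ is a leading positive L-space knot by Lemmas \ref{curves} and \ref{move}.

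Write $B=K_\alpha$, $g=g_B$ and $S=S_B=\{s_0<s_1<\cdots\}$. Name the parents so that the pairs containing $\alpha$ are $\{\alpha,\alpha'+j\alpha\}$ for $0\le j<k$, with labels $l_j$. Put $A_j=K_{\alpha'+j\alpha}$, so that $A=A_k$ and $C=A_{k-1}$. Let $A_{-1}=K_{\alpha''}$, or the unknot if $\alpha$ has no parents. Using the numbers $y',y'',x$ at $\alpha$, define
$$E_j=2g-1-y''+jx,\qquad\Sigma=\{s+jx:s\in S,\ j\ge0\}=\{\sigma_0<\sigma_1<\cdots\}.$$
Then $l_j=\lceil E_{j+1}\rceil-2g$.

We have $x>2g$. This is clear if $\alpha$ has no parents. Otherwise the inductive hypothesis gives
$$x>l(\alpha,\alpha')+l(\alpha,\alpha'')\ge2l(\alpha',\alpha'')+2g_{A_0}+2g_{A_{-1}}=2g.$$
This proves the last assertion of the lemma. It also gives $E_{-1}<0$, that is, $E_0<x$. By induction, or trivially if $\alpha$ has no parents,
\begin{equation}\label{parents}
I_{A_0}=I(S,E_0),\qquad I_{A_{-1}}=I(S,2g-1-y').
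\end{equation}

\emph{A closed formula.} We claim that
\begin{equation}\label{closed}
I_{A_j}=I(\Sigma,E_j)\qquad(0\le j\le k).
\end{equation}
The case $j=0$ follows from $E_0<x$. Suppose that the claim holds up to $j<k$. Let $N(\tau)$ and $N_0(\tau)$ count the elements of $\Sigma$ and $S$ below $\tau$, so that $N(\tau)=N_0(\tau)+N(\tau-x)$. Consider the step functions
$$p=N_0(\tau),\qquad o=N(\tau-x),\qquad d=N_0(\tau-y'-jx).$$
Let $p^*,o^*,d^*$ be their values at $\tau^*=E_{j+1}-\tau$. Let $X$ be the set of jumps of $p,o,d$, and let $X^*$ be its reflection. The sets $X$ and $X^*$ are disjoint.

For a function $f$ constant on the intervals of $\R-X-X^*$, let $\langle f\rangle$ be the following finite signed sum of its values. An interval counts positively if its left end is in $X^*$ and its right end is in $X$, and negatively in the opposite case. This sum is invariant under $\tau\mapsto\tau^*$.

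Take $f=u^{p+o}v^{o^*+d}w^{o+d^*}$. Since $x>2g$, the functions $o^*$ and $d$ have disjoint supports, and so do $o$ and $d^*$. Hence $f(\tau)$ divides $u^av^bw^c$ exactly when
$$\tau<\sigma_a,\qquad E_j-\sigma_b<\tau<s_b+y'+jx,\qquad 2g-1-s_c<\tau<\sigma_c+x.$$
These $\tau$ form an interval running from $X^*$ to $X$, so the signed count inside it is $1$ unless it is empty. It is nonempty exactly when
$$\sigma_a+\sigma_b>E_j,\quad s_a+s_c>2g-1,\quad\sigma_b+\sigma_c>E_{j-1},\quad s_b+s_c>2g-1-y'-jx.$$
The last inequality is automatic for $j\ge1$, and the third for $j=0$. So these inequalities define $I_{A_j}\cap I_B\cap I_{A_{j-1}}$. Thus $\langle f\rangle=\chi(\Theta)$ for the $\theta$-curve containing these three knots.

Put $F=p+o-p^*-o^*$. The symmetry of $S$ gives $p-d^*=\lceil\tau\rceil-g$. Hence
$$f(t^2,t^{-1},t^{-1})=t^{F+l_j+\varepsilon},\qquad\varepsilon=\lceil\tau\rceil+\lceil\tau^*\rceil-\lceil E_{j+1}\rceil\in\{0,1\}.$$
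The reflection negates $F$ and preserves $\varepsilon$. So (\ref{skein}) becomes
$$(1+t)\Delta_{A_{j+1}}=\langle t^{F+\varepsilon}\rangle+\langle t^{F+1-\varepsilon}\rangle=(1+t)\langle t^F\rangle.$$
The same interval argument gives $\langle U^{p+o}V^{p^*+o^*}\rangle=\chi(I(\Sigma,E_{j+1}))$. This proves (\ref{closed}). In particular $g_A-g_C=N(E_k)-N(E_{k-1})=N_0(E_k)=g+l$.

\emph{Condition (\ref{star}).} Since $\sigma_g=2g$, we need an element of $\Sigma$ between $E_{k-1}$ and $E_k-2g$. By translation, it suffices to find an element of $S$ between $E_0$ and $y'-1$. If $\alpha$ has no parents, take $0$. Otherwise let $s$ and $s'$ be the elements of $S$ with indices $g_{A_0}$ and $g_{A_{-1}}$. By (\ref{parents}), $s>E_0$ and $s'>2g-1-y'$. Condition (\ref{star}) for $B$ gives $s+s'\le2g-2$. So $s<y'-1$.

\emph{Balanced labels lie in $W(A,C)$.} For $b\le g_C$ we now have $E_k-\sigma_b>2g$, so
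$$\varphi_A(b)-\varphi_C(b)=N_0(E_k-\sigma_b)=\lceil E_k-\sigma_b\rceil-g.$$
Put $M(b,c)=\lceil E_k-\sigma_b\rceil+\lceil E_k-\sigma_c\rceil$. The conditions (\ref{window}) on $l'$ become
\begin{equation}\label{ceil}
l'+2g\ge M(b,c)-1\qquad\text{and}\qquad l'+2g\le M(b,c),
\end{equation}
respectively. In the first case $\sigma_b+\sigma_c>E_{k-1}$, so $M(b,c)\le\lceil E_{k+1}\rceil+1$. In the second case $\sigma_b+\sigma_c<E_{k-1}$, so $M(b,c)\ge\lceil E_{k+1}\rceil$. Thus $l'=\lceil E_{k+1}\rceil-2g$ satisfies (\ref{ceil}).

\emph{Every element of $W(A,C)$ occurs.} Let $J_0$ be the component of $\R-(S+S)$ containing $E_0$. For $1\le j\le k$, let $J_j$ be the component of $\R-\Z$ containing $E_j$. All finite endpoints of these intervals lie in $S+S$, since the labels are positive.

Every generic arithmetic progression with $E_j\in J_j$ for $0\le j\le k$ comes from a balanced function extending the path. To see this, order each pair of the path by slope. This divides the vectors of the path into left and right ones. Once the labels are fixed, the choice of $y',y''$ at a vector is tied only to the choice at the vector it replaced, which is on the same side. So the two sides can be chosen independently. By induction, the choices on the side of $\alpha$ realize every value of $\lfloor y''\rfloor$ in $W(B,A_0)$, which is the condition $E_0\in J_0$. If $\alpha$ has no parents, this condition is just $y''>-1$.

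These progressions are the generic points of a convex polygon, so the balanced labels $l'$ form an interval of integers. We show that (\ref{ceil}) excludes all smaller labels. Let $E^0$ minimize $E_{k+1}$ on the closed polygon. There are $i<j$ such that $E_i^0$ is the upper end of $J_i$ and $E^0_j$ is the lower end of $J_j$, since otherwise a small rotation of the line would lower $E_{k+1}$. Take $n=j-i$ minimal. Then no intermediate term is an integer, so $n$ is the denominator of the step of $E^0$.

Choose a generic $E$ in the polygon very near $E^0$, with $E_i=E_i^0-\delta$ and $E_j=E_j^0+\delta'$. Write $E_i^0=s+s'$ with $s,s'\in S$, and put
$$\sigma_b=s+(k-j)x,\qquad\sigma_c=s'+(n-1)x.$$
Then $\sigma_b+\sigma_c=E_{k-1}+\delta$. The elements of $\Sigma$ below $E_k$ involve at most $k$ copies of $x$, so any small difference between two of them is a multiple of $\delta+\delta'$. Hence $v^bw^c$ is a minimal generator of $I_C$. Since $E_k-\sigma_b\in\Z+\delta'$, we get
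$$M(b,c)=1+\lceil E_{k+1}-\delta-\delta'\rceil=1+\lceil E_{k+1}\rceil.$$
The last equality is clear if $E^0_{k+1}\notin\Z$. Otherwise $n$ divides $k+1-j$, and then $E_{k+1}-E^0_{k+1}>\delta+\delta'$. So (\ref{ceil}) forces $l'\ge\lceil E_{k+1}\rceil-2g$, which is the smallest balanced label.

If $E_{k+1}$ is bounded above, maximize it instead. Upper and lower ends are exchanged, and $\delta,\delta'$ become negative. The same construction gives a maximal monomial $v^bw^c\notin I_C$ with $M(b,c)=\lceil E_{k+1}\rceil$. This excludes all larger labels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-description}]
All $\theta$-curves in our construction have handlebody exteriors. So the ``if'' part follows from Lemma \ref{lines}.

Conversely, let $K$ be a nontrivial positive L-space knot of tunnel number one. By \cite[Theorem 13.2]{CM}, there is a sequence of moves $\Theta\mapsto\Theta_r$ with $r\ne\infty$, starting from the planar $\theta$-curve, which creates knots $K_1,\dots,K_n=K$. Here $K_1$ is a nontrivial two-bridge knot, and each later move removes an edge of the newest knot. The planar $\theta$-curve has rank one. So each $K_i$ is leading by Lemma \ref{curves}, and each is a positive L-space knot by Lemma \ref{ideal}(a) and downward induction.

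In particular $K_1=T(2,2l+1)$ with $l\ge1$ \cite{OS05}. Give the trivial tangle of the first move the slope $0$, and let this move have slope $p/q$. The classification of two-bridge knots gives $|q-kp|=1$ for some integer $k$. The $\theta$-curve $\Theta_{1/k}$ is also planar, and starting from it makes the first move the operation $+_l$. By Lemmas \ref{move} and \ref{lines} and upward induction, the moves form a balanced path.
\end{proof}

\section{Clasp disks and actions on the line}

\subsection{A positive clasp disk}

\begin{proof}[Proof of Theorem \ref{clasp}]
Follow a balanced path leading to $K$. At each stage, the knot $A=B+_lC$ is obtained from the link $B\cup C$ by attaching a short half-twisted band. We show by induction that this link bounds two disks $D_B,D_C$ with the following properties. The only singularities of their union are positive clasps, the disks have $g_B$ and $g_C$ self-clasps, and the band meets them only along its ends. The two disks then have $l$ mutual clasps. So their union with the band is a clasp disk for $A$ with $g_B+g_C+l=g_A$ positive clasps.

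Inserting a positive full twist between the boundaries of two parallel disks creates one positive clasp. Doing this $l$ times gives the disks for the first link $T(2,2l)$.

Suppose that the next pair belongs to $A$ and $B$ and has label $l'$. Arrange that the band leaves $D_B$ in the normal direction. Replace $D_B$ by two parallel copies, and attach the band to the nearer one. Each self-clasp of $D_B$ becomes four positive clasps, and each clasp with $D_C$ becomes two. The result is a pair of disks bounded by a link which is obtained by separating $A$ and $B$ along their common edge. Its linking number is $l+2g_B$.

By Lemma \ref{lines}, $l'\ge l+2g_B$. So we reach the required link by inserting positive full twists between the two parallel boundaries. The next band joins these boundaries away from the twists, and it misses the interiors of the disks. This completes the induction.

A crossing change removes a clasp, so the unknotting number is at most the clasp number. It is at least the four-ball genus, which equals $g(K)$ for an L-space knot \cite{OS05}.
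\end{proof}

\subsection{The knot group}

Let $X$ be the exterior of a nontrivial knot $K$, let $G=\pi_1(X)$, and let $H=\langle\mu,\lambda\rangle$. We identify $G/H$ with the set of boundary planes of the universal cover of $X$.

\begin{lemma}\label{order}
Suppose that $K$ is hyperbolic, and that $G$ acts on $\R$ preserving orientation, with a point fixed by $H$ but not by $G$. Then $G/H$ has a $G$-invariant total order.
\end{lemma}

\begin{proof}
The stabilizer $G_0$ of the point has infinite index, and $G/G_0$ has an invariant order. It suffices to find a $G_0$-invariant order on $G_0/H$. By the relative Burns--Hale theorem \cite{ADS}, such an order exists if every finitely generated group $L$ with $H\subsetneq L\subseteq G_0$ has a nonzero homomorphism to $\Z$ vanishing on $H$.

Such a group $L$ is a non-elementary Kleinian group of infinite covolume. So the boundary of its compact core contains the torus of $H$ and a surface of genus at least two. Hence $b_1(L)\ge3$, and the homomorphism exists.
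\end{proof}

\begin{lemma}\label{foliation}
Suppose that $K$ has tunnel number one and that $G/H$ has an invariant total order. Then all but finitely many surgeries on $K$ carry co-orientable taut foliations.
\end{lemma}

\begin{proof}
A genus two Heegaard diagram of $X$ with fewest intersections gives a spine with one vertex, two edges and one polygon. The polygon is attached along a cyclically reduced word. The link of the vertex is connected, because $\partial X$ is incompressible. So $X$ is the mapping cylinder of a cellular map from $\partial X$ to the spine.

Fix a slope $r$, and let $H$ act on $\R$ by translations, through a map $H\to\Z$ whose kernel is generated by $r$. Order $G\times_H\R$ lexicographically and complete it. We obtain an action of $G$ on a line, with disjoint open intervals $J_P$ for the boundary planes $P$. The stabilizer of $P$ acts on $J_P$ by translations.

\emph{Heights.} A lift of the vertex is adjacent to finitely many boundary planes. Give it a height in $J_P$, where $P$ is the greatest of them, and extend equivariantly. For every plane $P$, the adjacent vertices then have heights in $J_P$ or above it, and some have heights in $J_P$.

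By Weinbaum's theorem \cite{Wei}, no nonempty proper subword of a cyclically reduced relator is trivial in a one-relator group. So the corners of a lifted polygon are distinct vertices. The stabilizer of a height is the cyclic group of slope $r$ in a fixed peripheral subgroup. Hence the corners have distinct heights for all but finitely many $r$. Take such an $r$, and triangulate the polygon by the diagonals from its lowest corner.

Now $X$ is a union of triangular prisms, each with its top on the spine and its bottom on $\partial X$. Subdivide $\partial X$ so that a fibration by circles of slope $r$ is affine on each triangle and nonconstant on each edge. Lift the fibration to equivariant height functions $P\to J_P$. After subtracting a large constant, the bottom vertices of each prism are lower than its top vertices. Triangulate the prisms without new vertices, by coning from the top vertices in order of height.

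\emph{The foliation.} Extend the heights equivariantly over edges, triangles and tetrahedra, so that on each simplex the function is topologically conjugate to an affine one. Its level sets foliate the complement of the vertices.

A simplex whose lowest vertex is a given interior vertex lies in the spine. These simplices form the fan at the lowest corner of the polygon. The two outer edges of the fan are distinct because the relator is cyclically reduced, so they are the upward ends of the two edges of the spine. Thus the ascending link is an arc, and the level set through the vertex meets the link of the vertex in one circle. Similarly, the descending link of a boundary vertex is an arc in the boundary, and the level set meets its link in one arc.

So the level sets are regular at the vertices too. They descend to a co-oriented foliation of $X$ which meets $\partial X$ in circles of slope $r$. Cap these off by the meridional disks of the filling torus. The leaves can be smoothed by \cite{Cal01}.

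\emph{Tautness.} The core of the filling torus and the edges of the triangulated spine are closed transversals. A leaf missing all of them misses $\partial X$ and the spine. It then separates the top from the bottom of each prism it enters, and continues into all adjacent prisms. So for some plane $P$, a lift of this leaf has a height above all of $J_P$ and below all spine vertices adjacent to $P$. This is impossible, since some of those vertices have heights in $J_P$.
\end{proof}

\subsection{The property (D)}

Let $K$ be a nontrivial positive L-space knot of tunnel number one and genus $g$.

\begin{lemma}\label{D-1}
The first condition of Definition \ref{def-D} holds for $K$.
\end{lemma}

\begin{proof}
Non-hyperbolic knots of tunnel number one are $(1,1)$-knots \cite{MS}, so they are covered by \cite{Nie21}. Suppose that $K$ is hyperbolic and the condition fails. By Lemmas \ref{order} and \ref{foliation}, all but finitely many surgeries on $K$ carry co-orientable taut foliations. But infinitely many of them are L-spaces.
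\end{proof}

\begin{lemma}\label{D-2}
The meridian $\mu$ is a product of conjugates of $\mu^{-1}$ and $\mu^{2g-1}\lambda$.
\end{lemma}

\begin{proof}
Write $a\le b$ if $ab^{-1}$ is such a product, possibly empty. This preorder is invariant under left and right multiplication, and $\mu^{2g-1}\lambda\le1\le\mu$.

Take the disk of Theorem \ref{clasp}. The knot crosses it positively at $2g$ points. In the source of the disk, the preimages of the clasps are $2g$ disjoint arcs joining these points to the boundary. Using these arcs as paths gives
$$\mu^{2g}\lambda=\mu_1\mu_2\cdots\mu_{2g},$$
where each $\mu_i$ is conjugate to $\mu$. The exponent on the left is determined by homology.

The two arcs belonging to one clasp traverse the same arc of $X$ in opposite directions. So there are $i<j$ and $\gamma\in G$ such that $\mu_i$ and $\mu_j$ are conjugate, by elements of $H$, to $\gamma\mu\gamma^{-1}$ and $\gamma^{-1}\mu\gamma$. Every factor is at least $1$, so
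$$\mu\ge\mu^{2g}\lambda\ge\mu_i\mu_j.$$
In particular $\mu\ge\mu_j$. As $H$ commutes with $\mu$, this gives $\mu\ge\gamma^{-1}\mu\gamma$. Hence $\gamma\mu\gamma^{-1}\ge\mu$, and so $\mu_i\ge\mu$. Likewise $\mu_j\ge\mu$. Therefore $\mu\ge\mu^2$, that is, $\mu\le1$.
\end{proof}

Theorem \ref{main-D} follows from Lemmas \ref{D-1} and \ref{D-2}.

\end{document}
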